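\documentclass[10pt]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\grq}[2]{G_{{#1},{#2}}}

\begin{document}

\title{A short proof that infinitely many strongly chordal graphs are minimal non-leaf powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Leaf powers model closeness between species in an evolutionary tree: the vertices are the leaves of a tree, and two of them are adjacent when their distance does not exceed a threshold. Every leaf power is strongly chordal. Lafond proved that no finite list of forbidden induced subgraphs singles out the leaf powers among strongly chordal graphs, by constructing minimal obstructions $\grq{r}{q}$ for all $r,q \geq 3$. His proof uses a theorem on incompatible quartets and a carefully weighted tree.

We give a short, self-contained proof of this theorem for the whole family. Two applications of one elementary inequality show that $\grq{r}{q}$ is not a leaf power. Minimality follows from a single unweighted tree, which also shows that deleting any vertex leaves a $4\max\{r,q\}$-leaf power.
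\end{abstract}

\section{Introduction}

When evolutionary distances cannot be measured reliably, one may still be able to tell which pairs of species are closely related. These pairs form a graph, and it is natural to ask whether some evolutionary tree accounts for it. Nishimura, Ragde and Thilikos~\cite{nrt} formalized this question as follows. A graph $G$ is a \emph{$k$-leaf power} if its vertices are the leaves of a tree $T$, and its edges are exactly the pairs of leaves at distance at most $k$ in $T$. The tree is then a \emph{$k$-leaf root} of $G$, and a \emph{leaf power} is a graph that has a $k$-leaf root for some $k$.

Leaf powers are strongly chordal, but the converse fails. The first counterexample comes from the work of Bibelnieks and Dearing~\cite{bd}, through an equivalence due to Brandst\"adt et al.~\cite{bhmw}. Nevries and Rosenke~\cite{nr} extended the list to seven graphs and conjectured that it was complete. Lafond~\cite[Theorem~2]{lafond} refuted this with an infinite family $\{\grq{r}{q} : r,q \geq 3\}$ of strongly chordal graphs that are not leaf powers, but become leaf powers when any vertex is deleted. It has since been shown that no finite list suffices for $k$-leaf powers either, for any fixed $k \geq 5$~\cite{dlnv}, and that recognizing leaf powers is NP-complete~\cite{dln}. The latter result also excludes a finite list for leaf powers, but only under the assumption $\mathrm{P} \neq \mathrm{NP}$.

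To our knowledge, the original proof is the only one available for Lafond's theorem. It has two substantial parts. To rule out a leaf root, it derives quartets from alternating cycles, and then invokes a theorem of Shutters, Vakati and Fern\'andez-Baca~\cite{svf} on incompatible quartets. To establish minimality, it first reduces to one type of deleted vertex by a lemma on vertices of degree one. It then spreads weights along three paths of a tree, with several exceptional edges and a threshold of the form $4(2i-1)(2r-2i-1)(2q-3)$. A further lemma removes the edges of weight zero.

In this paper, we prove the same theorem without these tools. For the first part, we observe that the obstruction already lies in two disjoint subtrees, so that the triangle inequality suffices. For the second, we delete an \emph{edge} instead of a vertex, which handles all vertices at once. We also replace the weights by depths: four special vertices are put at the bottom of a rooted tree, and the vertices that must be adjacent to all four are put higher. Most adjacencies then hold automatically, and the threshold drops to $4\max\{r,q\}$.

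Several ingredients come from earlier work. The graphs and their elimination ordering are Lafond's. Lemma~\ref{lem:disjoint} is a known consequence of the four-point condition~\cite{buneman}, and appears in closely related forms in~\cite{nr} and~\cite[Corollary~1]{lafond}. Applying it along paths of the graph goes back to~\cite{bd,nr} and~\cite[Lemma~5]{lafond}. Our tree keeps the overall shape of Lafond's, including the long pendant paths for vertices of degree two; such paths are also used in~\cite{bhtv}. Our contribution is the shortcut past quartet compatibility and the new placement of the vertices in this tree. We prove everything that we use.

Section~\ref{sec:prelim} fixes the notation and recalls two standard facts. Section~\ref{sec:paths} contains the lemma on disjoint paths, and Section~\ref{sec:main} proves the theorem.

\section{Preliminary notions}\label{sec:prelim}

Graphs are finite and simple, and trees are unweighted. We write $N[s]$ for the set consisting of $s$ and its neighbors. For nodes $s,t$ of a tree, $[s,t]$ is the set of nodes of the path between them, and $d(s,t)$ is its length. In a rooted tree, the \emph{depth} of a node is its distance to the root.

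A \emph{hole} is a chordless cycle on at least four vertices. A \emph{sun} consists of a clique $c_1,\ldots,c_\ell$ with $\ell \geq 3$ and of $\ell$ further vertices, the $j$-th of which is adjacent exactly to $c_j$ and $c_{j+1}$ (indices modulo $\ell$). A graph is \emph{strongly chordal} if it has no induced hole or sun. A vertex is \emph{simple} if the sets $N[s]$, where $s$ ranges over its neighbors, are pairwise comparable under inclusion. We need the easy direction of a theorem of Farber~\cite{farber}.

\begin{lemma}\label{lem:simple}
If the vertices of $G$ can be deleted one by one so that each is simple at the time of its deletion, then $G$ is strongly chordal.
\end{lemma}

\begin{proof}
In any induced subgraph of $G$, the first vertex to be deleted is simple. But holes and suns have no simple vertex. Indeed, a vertex of a hole or of the clique of a sun has two non-adjacent neighbors. Any other vertex of a sun has neighbors $c_j$ and $c_{j+1}$, each of which has a neighbor that the other misses.
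\qed
\end{proof}

The second fact allows us to place vertices at internal nodes of a tree.

\begin{lemma}\label{lem:internal}
Let $H$ be a graph and $T$ a tree with $V(H) \subseteq V(T)$. Suppose that distinct vertices of $H$ are adjacent exactly when their distance in $T$ is at most $k$. Then every induced subgraph $H'$ of $H$ with at least two vertices is a $(k+2)$-leaf power.
\end{lemma}

\begin{proof}
Attach a new leaf to each vertex of $H'$ in $T$, and let this leaf represent the vertex. All distances between vertices of $H'$ increase by $2$, so the smallest subtree containing the new leaves is a $(k+2)$-leaf root of $H'$.
\qed
\end{proof}

\section{Disjoint paths in leaf roots}\label{sec:paths}

The following is the only restriction on leaf roots that we need.

\begin{lemma}\label{lem:disjoint}
Let $T$ be a $k$-leaf root of $G$, and let $s,t,s',t'$ be distinct vertices such that $st, s't' \in E(G)$ and $ss', tt' \notin E(G)$. Then $[s,t]$ and $[s',t']$ are disjoint.
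\end{lemma}

\begin{proof}
If a node $p$ were on both paths, the triangle inequality would give
\begin{align*}
2k < d(s,s') + d(t,t') &\leq d(s,p) + d(p,s') + d(t,p) + d(p,t') \\
&= d(s,t) + d(s',t') \leq 2k,
\end{align*}
which is impossible.
\qed
\end{proof}

\section{Minimal strongly chordal non-leaf powers}\label{sec:main}

We recall the graph $\grq{r}{q}$ of~\cite{lafond}, for $r,q \geq 3$. Its \emph{core} consists of the vertices $a_1,\ldots,a_r$ and $b_1,\ldots,b_q$. All pairs of core vertices are adjacent, except
\[
a_1a_r, \quad a_1b_q, \quad b_1a_r, \quad b_1b_q .
\]
We call $a_1,b_1,a_r,b_q$ the \emph{corners}. The remaining vertices are the \emph{ears}: for $1 \leq i < r$, an ear $x_i$ adjacent exactly to $a_i$ and $a_{i+1}$, and for $1 \leq j < q$, an ear $y_j$ adjacent exactly to $b_j$ and $b_{j+1}$.

\begin{theorem}\label{thm:main}
Let $r,q \geq 3$ and $n = \max\{r,q\}$. Then $\grq{r}{q}$ is strongly chordal and is not a leaf power, while $\grq{r}{q} - w$ is a $4n$-leaf power for every vertex $w$.
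\end{theorem}

\begin{proof}
Write $G = \grq{r}{q}$. We prove the three assertions in turn.

\medskip
\noindent\textbf{Strong chordality.}
Delete $x_1,\ldots,x_{r-1}$ in this order. When $x_i$ is about to be deleted, one of its two neighbors is adjacent to no other remaining ear, and the other is not a corner. (These are $a_i$ and $a_{i+1}$, respectively, if $i < r-1$, and $a_r$ and $a_{r-1}$ if $i = r-1$.) The closed neighborhood of the second contains $x_i$ and the whole core, and hence contains that of the first. Thus $x_i$ is simple. Delete $y_1,\ldots,y_{q-1}$ in the same way. Next delete $a_1$ and $b_1$. Each is simple, since all its neighbors but at most one are adjacent to every other remaining vertex. A clique is left, and Lemma~\ref{lem:simple} applies.

\medskip
\noindent\textbf{There is no leaf root.}
Suppose that $T$ is a $k$-leaf root of $G$, and set
\[
T_A = \bigcup_{i=1}^{r-1} \bigl([a_i,x_i] \cup [x_i,a_{i+1}]\bigr),
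\qquad
T_B = \bigcup_{j=1}^{q-1} \bigl([b_j,y_j] \cup [y_j,b_{j+1}]\bigr).
\]
Both sets induce subtrees of $T$. If $a$ is a neighbor of $x_i$ and $b$ is a neighbor of $y_j$, then $x_ib$ and $ay_j$ are non-edges, so $[x_i,a]$ and $[b,y_j]$ are disjoint by Lemma~\ref{lem:disjoint}. Hence $T_A$ and $T_B$ are disjoint. Every path from $T_A$ to $T_B$ therefore contains the node of $T_A$ closest to $T_B$. In particular, $[a_1,b_1]$ meets $[a_r,b_q]$. This contradicts Lemma~\ref{lem:disjoint}, because $a_1b_1$ and $a_rb_q$ are edges while $a_1a_r$ and $b_1b_q$ are not.

\medskip
\noindent\textbf{Minimality.}
Every vertex $w$ is an end of an edge $e$ incident to an ear, and $G-w$ is an induced subgraph of $H = G-e$. By Lemma~\ref{lem:internal}, it suffices to find a tree containing $V(H)$ in which the edges of $H$ are exactly the pairs of vertices at distance at most
\[
k = 4n-2 .
\]
Exchanging the roles of the $a$'s and the $b$'s if necessary, we assume that $e$ is one of the two edges at $x_i$.

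We first place the core in a tree $T_0$ (see Figure~\ref{fig:tree}). Its root is $b_2$, which has two children $u$ and $v$. From each of $u$ and $v$, two paths descend to depth $2n$. Assign one of the following lists to each of these four paths:
\[
\begin{array}{lll}
\text{below } u: \quad & (a_1,a_2,\ldots,a_i), & (b_1); \\[2pt]
\text{below } v: \quad & (a_r,a_{r-1},\ldots,a_{i+1}), \quad & (b_q,b_{q-1},\ldots,b_3).
\end{array}
\]
Put the terms of each list on its path at depths $2n, 2n-2, 2n-4, \ldots$ in this order. No list has more than $n-1$ terms, so all core vertices other than $b_2$ have depth at least $4$. The corners have depth $2n$, and the other core vertices have even depth at most $2n-2$.

Now let $z$ be an ear, and let $s,t$ be its neighbors in $H$, with $s=t$ if $z=x_i$. Then $s$ and $t$ are equal, or consecutive in a list, or form one of the pairs $\{b_1,b_2\}$ and $\{b_2,b_3\}$. In each case $[s,t]$ contains no other core vertex, and $d(s,t) = 2h$ for an integer $h \leq n$. Join $z$ to the midpoint $m$ of $[s,t]$ by a new path of length $k-h$. Doing this for every ear completes the tree. There are three kinds of pairs to check.

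\begin{figure}[t]
\centering
\begin{tikzpicture}[x=6.5mm,y=8mm,
  core/.style={circle,fill,inner sep=1.8pt},
  ear/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw (-1,0) -- (1,0);
\foreach \sx in {-1,1} {
  \fill (\sx,0) circle (0.9pt);
  \foreach \sy in {-1,1} {
    \draw (\sx,0) -- (2*\sx,0.8*\sy) -- (8*\sx,0.8*\sy);
    \foreach \dd in {2,...,8} { \fill (\dd*\sx,0.8*\sy) circle (0.9pt); }
  }
}
\node[left] at (-1.1,0) {$u$};
\node[right] at (1.1,0) {$v$};
\node[core,label=above:$b_2$] at (0,0) {};
\node[core,label=below:$a_1$] at (-8,0.8) {};
\node[core,label=below:$a_2$] at (-6,0.8) {};
\node[core,label=below:$a_3$] at (6,0.8) {};
\node[core,label=below:$a_4$] at (8,0.8) {};
\node[core,label=above:$b_1$] at (-8,-0.8) {};
\node[core,label=above:$b_3$] at (6,-0.8) {};
\node[core,label=above:$b_4$] at (8,-0.8) {};
\draw[dashed] (-7,0.8) -- node[left] {\scriptsize $13$} (-7,2);
\draw[dashed] (6,0.8) -- node[left] {\scriptsize $14$} (6,2);
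\draw[dashed] (7,0.8) -- node[right] {\scriptsize $13$} (7,2);
\draw[dashed] (-4,-0.8) -- node[left] {\scriptsize $10$} (-4,-2);
\draw[dashed] (3,-0.8) -- node[left] {\scriptsize $11$} (3,-2);
\draw[dashed] (7,-0.8) -- node[right] {\scriptsize $13$} (7,-2);
\node[ear,label=above:$x_1$] at (-7,2) {};
\node[ear,label=above:$x_2$] at (6,2) {};
\node[ear,label=above:$x_3$] at (7,2) {};
\node[ear,label=below:$y_1$] at (-4,-2) {};
\node[ear,label=below:$y_2$] at (3,-2) {};
\node[ear,label=below:$y_3$] at (7,-2) {};
\end{tikzpicture}
\caption{The tree for $\grq{4}{4}$ minus the edge $a_2x_2$, with $k=14$. The solid part is $T_0$, rooted at $b_2$. Dashed lines are paths of the indicated lengths.}
\label{fig:tree}
\end{figure}

\smallskip
\noindent\emph{Two core vertices.}
If one of them is not a corner, their depths sum to at most $2n + (2n-2) = k$, and so their distance is at most $k$. Also $d(a_1,b_1) = d(a_r,b_q) = 2(2n-1) = k$. The other four pairs of corners, which are the non-edges of the core, are at distance $4n > k$.

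\smallskip
\noindent\emph{Two ears.}
Each ear is at the end of its own pendant path, of length at least $k-n > k/2$. Two ears are thus at distance greater than $k$.

\smallskip
\noindent\emph{An ear $z$ and a core vertex $c$.}
With $s,t,m,h$ as above, $d(z,c) = k-h+d(m,c)$. This equals $k$ when $c \in \{s,t\}$. For any other $c$, we must show that $d(m,c) > h$. This is clear if the path from $m$ to $c$ passes through $s$ or $t$. Otherwise it leaves $[s,t]$ at an inner node $p$, which has degree three in $T_0$ and so is $u$ or $v$. Then $b_2 \in \{s,t\}$. As $p$ has depth $1$ and $c$ has depth at least $4$, we get
\[
d(m,c) \geq d(m,p) + 3 > d(m,p) + 1 \geq d(m,b_2) = h .
\]

The pairs at distance at most $k$ are therefore exactly the edges of $H$.
\qed
\end{proof}

\begin{corollary}[Lafond~\cite{lafond}]
There is no finite set $\mathcal{F}$ of graphs such that a strongly chordal graph is a leaf power if and only if it has no induced subgraph in $\mathcal{F}$.
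\end{corollary}

\begin{proof}
Each $\grq{r}{q}$ would contain a member of $\mathcal{F}$, whereas no $\grq{r}{q}-w$ would. So $\mathcal{F}$ would contain every $\grq{r}{q}$, and these graphs have unbounded order.
\qed
\end{proof}

The argument against a leaf root uses only four pairs of core vertices: the edges $a_1b_1, a_rb_q$ and the non-edges $a_1a_r, b_1b_q$. Any other edges inside the core may thus be added or removed without producing a leaf power. This covers the variants of $\grq{r}{q}$ suggested in~\cite{lafond}.

\section{Conclusion}

The graphs $\grq{r}{q}$ fail to be leaf powers because the ears force the $a$'s and the $b$'s into disjoint subtrees, which the four corners forbid. Deleting one edge at an ear removes this conflict, and a tree with threshold linear in $\max\{r,q\}$ then represents the graph.

Two questions remain. Which modifications of the core give further minimal strongly chordal non-leaf powers? And can each of the seven graphs of~\cite{nr} be extended to an infinite family, as proposed in~\cite{lafond}, with minimality certified by a similar placement by depth?

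\end{document}
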